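\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\tikzset{vtx/.style={circle,fill=black,minimum size=4pt,inner sep=0pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\obs{\mathbb{O}}
\newcommand\calF{\mathcal{F}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\calT{\mathcal{T}}
\newcommand\plainparagraph[1]{\medskip\noindent\textbf{#1}}

\title{Well-partitioned chordal graphs:\\ a short proof of the obstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn, Jaffke, Kwon, and Lima determined the forbidden induced subgraphs of well-partitioned chordal graphs and gave a certifying polynomial-time recognition algorithm. We give a short, self-contained proof of their theorem. Their argument inserts vertices one at a time and repairs a partition tree along the way. Ours starts from the vertex sets that diamonds force into a common bag, and obtains all bags at once by rooting an auxiliary forest. The construction can be carried out in linear time, which answers a question of the same authors.
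\end{abstract}

\section{Introduction}
A number of computational problems are easy on split graphs but hard, or of unknown complexity, on chordal graphs. Intermediate graph classes help to locate the source of the difficulty. For this purpose, Ahn, Jaffke, Kwon, and Lima~\cite{AJKL20,AJKL22} introduced \emph{well-partitioned chordal graphs}. Each component of such a graph consists of disjoint cliques, called bags, that are the nodes of a \emph{partition tree}. Only neighboring bags are joined by edges, and the edges between two bags form a complete bipartite graph. The formal definition is recalled in Section~\ref{sec:wpc}.

The main theorem of~\cite{AJKL20} describes this class by a set $\obs$ of \emph{obstructions}. It consists of the holes, four graphs $O_1,\dots,O_4$, and graphs $W_{s,t}$ for $s\in\{1,2,3\}$ and $t\ge0$. They are defined in Section~\ref{sec:prelim} and drawn in Figure~\ref{fig:obs}.

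\begin{theorem}[Ahn, Jaffke, Kwon, and Lima~\cite{AJKL20}]\label{thm:main}
The well-partitioned chordal graphs are exactly the graphs that contain no member of $\obs$ as an induced subgraph. Moreover, for any graph $G$, one can find in polynomial time either an induced copy of a member of $\obs$, or a partition tree of every component of $G$.
\end{theorem}

The proof in~\cite{AJKL20}, which is the only approach to the theorem that we know of, follows a perfect elimination ordering. When a new vertex does not fit into the current partition tree, the tree is rebuilt along so-called boundary-crossing paths. This takes five auxiliary lemmas, followed by three lemmas, each with further cases, on the position of the new vertex.

In this work, we give a proof in which no partition tree is ever modified. The two vertices of degree three in an induced diamond must share a bag. Taking the transitive closure of this requirement divides the vertex set into \emph{cells}. In a chordal graph, it remains to merge cells into cliques so that every maximal clique meets at most two of them. The maximal cliques that meet three or more cells, each joined to the cells it contains, form a forest. We root this forest and let every clique merge its children. Only two things can go wrong. A cell may fail to be a clique, and then we find $O_1$, $O_2$, $O_3$, or $W_{1,0}$. Or one tree may contain two \emph{defects}, that is, places where a clique contains only a part of a cell. The path between them then yields $O_4$ or some $W_{s,t}$, by a single construction.

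The proof of Theorem~\ref{thm:main} uses no outside results. With two standard algorithms for chordal graphs, it also gives a linear-time certifying algorithm (Theorem~\ref{thm:linear}). Linear-time recognition was posed as a question in~\cite[Section~6]{AJKL20}.

\plainparagraph{Relation to earlier work.}
The set $\obs$ is due to Ahn et al., who also obtain their long obstructions by collecting triangles along a path of cliques. The necessity of conditions \ref{adm:thick} and \ref{adm:triangle} below is essentially their Observation~4.1 and Claim~4.2.1(ii)~\cite{AJKL20}. Our starting point is that these conditions are sufficient in chordal graphs. To prove this we use the standard argument that triangles generate the cycle space of a chordal graph. Lemma~\ref{lem:local} is a form of a folklore fact on induced paths. The analysis of the neighborhood of a vertex in Lemma~\ref{lem:cell} is close to the forbidden subgraph characterization of starlike graphs by Cerioli and Szwarcfiter~\cite{CS06}. Cells can also be described through overlapping minimal separators, whose intersection patterns were related to forbidden subgraphs of other classes by Nogueira and dos Santos~\cite{NS18}. Finally, Dwary and Krishna~\cite{DK25} showed that the minimal split decomposition of a well-partitioned chordal graph consists of split graphs, a property that does not characterize the class.

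\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
 \foreach \i in {1,3,5} \node[vtx,label=below:{$z_{\i}$}] (z\i) at (0.5*\i,0) {};
 \foreach \i in {2,4,6} \node[vtx,label=above:{$z_{\i}$}] (z\i) at (0.5*\i,1) {};
 \draw (z1)--(z2)--(z3)--(z4)--(z5)--(z6) (z1)--(z3)--(z5) (z2)--(z4)--(z6);
 \node at (1.75,-1) {$O_1$};
\end{scope}
\begin{scope}[xshift=5.2cm]
 \node[vtx,label=below:{$v$}] (v) at (0,0) {};
 \foreach \i in {0,...,4} {\node[vtx] (a\i) at (45*\i:1) {}; \draw (v)--(a\i);}
 \draw (a0)--(a1)--(a2)--(a3)--(a4);
 \node at (135:1.3) {$u$}; \node at (45:1.3) {$w$};
 \node at (0,-1) {$O_2$};
\end{scope}
\begin{scope}[xshift=8.3cm]
 \node[vtx,label=below:{$v$}] (v) at (0,0) {};
 \node[vtx,label=below:{$p$}] (p) at (-0.9,0) {};
 \node[vtx,label=above:{$u$}] (u) at (-0.9,1) {};
 \node[vtx,label=above:{$q$}] (q) at (0,1) {};
 \node[vtx,label=below:{$p'$}] (pp) at (0.9,0) {};
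 \node[vtx,label=right:{$w$}] (w) at (1.4,0.5) {};
 \node[vtx,label=above:{$q'$}] (qq) at (0.9,1) {};
 \foreach \z in {p,u,q,pp,w,qq} \draw (v)--(\z);
 \foreach \z in {pp,w,qq} \draw (q)--(\z);
 \draw (p)--(u)--(q) (pp)--(w)--(qq);
 \node at (0.2,-1) {$O_3$};
\end{scope}
\begin{scope}[xshift=12.5cm]
 \node[vtx,label=below:{$v$}] (v) at (0,0.5) {};
 \node[vtx,label=below:{$p$}] (p) at (-0.6,0) {};
 \node[vtx,label=left:{$u$}] (u) at (-1.2,0.5) {};
 \node[vtx,label=above:{$q$}] (q) at (-0.6,1) {};
 \node[vtx,label=below:{$p'$}] (pp) at (0.6,0) {};
 \node[vtx,label=right:{$w$}] (w) at (1.2,0.5) {};
 \node[vtx,label=above:{$q'$}] (qq) at (0.6,1) {};
 \foreach \z in {p,u,q,pp,w,qq} \draw (v)--(\z);
 \draw (p)--(u)--(q) (pp)--(w)--(qq);
 \node at (0,-1) {$W_{1,0}$};
\end{scope}
\begin{scope}[xshift=4.3cm,yshift=-3cm]
 \foreach \i in {0,...,3} \node[vtx,label=below:{$x_{\i}$}] (x\i) at (2*\i,0) {};
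 \foreach \i in {1,2,3} \node[vtx,label=above:{$y_{\i}$}] (y\i) at (2*\i-1,0.7) {};
 \node[vtx,label=left:{$y_0$}] (y0) at (-1.8,0) {};
 \node[vtx,label=above:{$p$}] (p) at (-0.9,0.7) {};
 \node[vtx,label=below:{$q$}] (q) at (-0.9,-0.7) {};
 \node[vtx,label=right:{$y_4$}] (y4) at (7.8,0) {};
 \node[vtx,label=above:{$p'$}] (pp) at (6.9,0.7) {};
 \node[vtx,label=below:{$q'$}] (qq) at (6.9,-0.7) {};
 \draw (y0)--(x0)--(x1)--(x2)--(x3)--(y4);
 \draw (x0)--(y1)--(x1)--(y2)--(x2)--(y3)--(x3);
 \draw (x0)--(p)--(y0)--(q)--(x0) (x3)--(pp)--(y4)--(qq)--(x3);
 \draw[dashed] (y1)--(p)--(x1) (y3)--(pp)--(x2);
\end{scope}
\end{tikzpicture}
\caption{The obstructions other than holes. Top: the four small obstructions. Bottom: the barbells of length $3$; at each end, the pair of dashed edges is optional. The barbells of all lengths are $O_4$ and the graphs $W_{s,t}$ other than $W_{1,0}$.}
\label{fig:obs}
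\end{figure}

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and $[\ell]=\{1,\dots,\ell\}$. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex $v$. Two vertices are \emph{apart} if they are distinct and non-adjacent. A \emph{hole} is an induced cycle on four or more vertices, and a graph without holes is \emph{chordal}.

An edge $xy$ is \emph{thick} if $x$ and $y$ have two common neighbors that are apart. Two such neighbors are called \emph{tips} of $xy$; together with $x$ and $y$ they induce a \emph{diamond}. All other edges are \emph{thin}. Thus $xy$ is thin exactly when $N[x]\cap N[y]$ is a clique, which gives the following.

\begin{observation}\label{obs:thin}
A thin edge $xy$ lies in only one maximal clique, namely $K=N[x]\cap N[y]$. In particular, every neighbor of $x$ outside $K$ is apart from $y$.
\end{observation}

\plainparagraph{The obstructions.}
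The set $\obs$ consists of the holes, the small obstructions, and the barbells. The four \emph{small obstructions} are as follows.
\begin{itemize}
\item $O_1$ has vertices $z_1,\dots,z_6$, where $z_iz_j$ is an edge if $|i-j|\in\{1,2\}$.
\item $O_2$ is a path on five vertices together with a vertex $v$ adjacent to all of them.
\item $W_{1,0}$ consists of two disjoint paths $puq$ and $p'wq'$ and a vertex $v$ adjacent to all six vertices.
\item $O_3$ is obtained from $W_{1,0}$ by adding the edges $qp'$, $qw$, and $qq'$.
\end{itemize}
A \emph{barbell} of length $\ell\ge1$ has vertices $x_0,\dots,x_\ell$, $y_0,\dots,y_{\ell+1}$, and $p,q,p',q'$. Let $Q_i=\{x_{i-1},y_i,x_i\}$ for $i\in[\ell]$. Optionally add $p$ to $Q_1$, and optionally add $p'$ to $Q_\ell$. The edges of the barbell are those that turn the following sets into cliques:
\[
\{x_0,y_0,p\},\quad \{x_0,y_0,q\},\quad Q_1,\ \dots,\ Q_\ell,\quad
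\{x_\ell,y_{\ell+1},p'\},\quad \{x_\ell,y_{\ell+1},q'\}.
\]
In the notation of~\cite{AJKL20}, using neither option gives $W_{1,\ell}$, and using exactly one gives $W_{2,\ell-1}$. Using both gives $O_4$ if $\ell=1$, and $W_{3,\ell-2}$ if $\ell\ge2$. Hence $\obs$ is precisely the obstruction set of~\cite{AJKL20}.

To find an induced copy of a connected graph in a chordal graph, it is enough to check pairs at distance at most two. We do not even have to check separately that the chosen vertices are distinct.

\begin{lemma}\label{lem:local}
Let $G$ be a chordal graph and $H$ a connected graph. Suppose that $\phi\colon V(H)\to V(G)$ maps adjacent vertices to adjacent vertices, and vertices at distance two to vertices that are apart. Then $\phi$ is an isomorphism onto an induced subgraph of $G$.
\end{lemma}
\begin{proof}
We show by induction on $d\ge2$ that vertices at distance $d$ have images that are apart. Let $z_0\dots z_d$ be a shortest path in $H$ with $d\ge3$. By induction, $\phi(z_0)\dots\phi(z_{d-1})$ and $\phi(z_1)\dots\phi(z_d)$ are induced paths. So $\phi(z_0)\ne\phi(z_d)$, as only the latter is adjacent to $\phi(z_{d-1})$. An edge between them would close a hole.
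\end{proof}

\begin{corollary}\label{cor:local}
The following hold in a chordal graph.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{local:path} A walk $z_0\dots z_d$ in which $z_{i-1}$ and $z_{i+1}$ are apart for all $0<i<d$ is an induced path.
\item\label{local:O1} Vertices $z_1,\dots,z_6$ induce $O_1$ if $z_i$ and $z_j$ are adjacent for $|i-j|\in\{1,2\}$ and apart for $|i-j|=3$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \ref{local:path}, let $H$ be a path. For \ref{local:O1}, apply \ref{local:path} to $z_1z_2z_4z_5$, $z_1z_3z_4z_6$, and $z_2z_3z_5z_6$.
\end{proof}

\section{Well-partitioned chordal graphs}\label{sec:wpc}
A \emph{partition tree} of a connected graph $G$ is a tree $\calT$ whose nodes, called \emph{bags}, form a partition of $V(G)$, subject to three conditions.
\begin{enumerate}[label={(\roman*)}]
\item Every bag is a clique.
\item If bags $X$ and $Y$ are adjacent in $\calT$, then for some $X'\subseteq X$ and $Y'\subseteq Y$, the edges of $G$ between $X$ and $Y$ are exactly the pairs $xy$ with $x\in X'$ and $y\in Y'$.
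\item No edge of $G$ joins two distinct bags that are non-adjacent in $\calT$.
\end{enumerate}
A \emph{well-partitioned chordal graph} is a graph in which every component has a partition tree.

We first remove the tree from this definition. Call a partition $\calP$ of $V(G)$ into cliques \emph{admissible} if
\begin{enumerate}[label={(A\arabic*)},leftmargin=3.2em]
\item\label{adm:thick} the endpoints of every thick edge lie in the same part, and
\item\label{adm:triangle} no triangle meets three parts.
\end{enumerate}
Let $G/\calP$ be the graph on $\calP$ in which two distinct parts are adjacent if an edge of $G$ joins them.

\begin{proposition}\label{prop:admissible}
A graph $G$ is a well-partitioned chordal graph if and only if it is chordal and has an admissible partition. If $G$ is connected and chordal and $\calP$ is admissible, then $G/\calP$ is a partition tree of $G$.
\end{proposition}
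\begin{proof}
We may assume that $G$ is connected. For distinct parts $X$ and $Y$, an \emph{$XY$-edge} is an edge of $G$ between them.

Suppose that $G$ has a partition tree $\calT$. Its bags satisfy \ref{adm:triangle}, since $\calT$ has no triangle. For distinct bags $X$ and $Y$, the endpoints of the $XY$-edges form a clique $B$. If $xy$ is an $XY$-edge, then $N[x]\cap N[y]$ lies in $X\cup Y$ by \ref{adm:triangle}, and hence in $B$. So $xy$ is thin, which proves \ref{adm:thick}. A hole cannot lie within one bag, so it would use an $XY$-edge for some $X$ and $Y$. As $\calT$ is a tree, it would use a second one, and thus have three vertices in the clique $B$. Therefore $G$ is chordal.

Conversely, let $G$ be chordal and $\calP$ admissible. Then $G/\calP$ is connected and satisfies (i) and (iii). If (ii) fails, then there are edges $xy'$ and $x'y$ with $x,x'\in X$ and $y,y'\in Y$ such that $x$ and $y$ are apart. The $4$-cycle $xy'yx'$ must have the chord $x'y'$. This edge is thick with tips $x$ and $y$, contrary to \ref{adm:thick}.

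Finally, suppose that an edge $XY$ lies on a cycle of $G/\calP$. As the parts are cliques, $G$ has a cycle with exactly one $XY$-edge. Take a shortest cycle with an odd number of $XY$-edges. A chord would split it into two shorter cycles, one of which again has an odd number. So it is a triangle. But by \ref{adm:triangle}, a triangle with an $XY$-edge lies in $X\cup Y$, and then it has exactly two. Hence $G/\calP$ is a tree.
\end{proof}

An admissible partition restricts to an admissible partition of any induced subgraph. Thus induced subgraphs of well-partitioned chordal graphs stay in the class.

\section{Characterization by forbidden induced subgraphs}\label{sec:char}
We now prove Theorem~\ref{thm:main}. Subsection~\ref{sub:necessity} shows that the obstructions have to be excluded. Subsection~\ref{sub:cells} introduces cells and the auxiliary forest, and Subsection~\ref{sub:algorithm} uses them to find an obstruction or an admissible partition. Throughout, a \emph{bad path} is a path whose edges are thick and whose endpoints are apart.

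\subsection{No obstruction is a well-partitioned chordal graph}\label{sub:necessity}

\begin{proposition}\label{prop:necessity}
A well-partitioned chordal graph contains no member of $\obs$ as an induced subgraph.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:admissible} and the remark after it, it suffices to show that small obstructions and barbells have no admissible partition. By \ref{adm:thick}, a graph with a bad path has none. In the labeling of Figure~\ref{fig:obs}, the path $z_2z_3z_4z_5$ is bad in $O_1$, and $uvw$ is bad in $O_2$, $O_3$, and $W_{1,0}$.

Suppose that a barbell has an admissible partition. As $x_0y_0$ is thick, $x_0$ and $y_0$ share a part. If $x_{i-1}$ and $y_{i-1}$ share a part, where $i\in[\ell]$, then this part avoids $x_i$ and $y_i$, which are apart from $y_{i-1}$. By \ref{adm:triangle}, applied to $\{x_{i-1},y_i,x_i\}$, the vertices $x_i$ and $y_i$ share a part as well. Hence the part of $x_\ell$ contains $y_\ell$. It also contains $y_{\ell+1}$, as $x_\ell y_{\ell+1}$ is thick. But $y_\ell$ and $y_{\ell+1}$ are apart.
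\end{proof}

\subsection{Cells and wide cliques}\label{sub:cells}
Let $G$ be a chordal graph. Its \emph{cells} are the vertex sets of the components that remain when all thin edges are deleted. In particular, every edge between two cells is thin. A maximal clique of $G$ is \emph{wide} if it meets at least three cells.

Let $\calF$ be the bipartite graph whose nodes are the cells and the wide cliques, where a cell $A$ is adjacent to a wide clique $K$ if $A\subseteq K$. A \emph{defect} is a pair $(K,A)$ of a wide clique $K$ and a cell $A$ that meets $K$ but is not contained in it. This defect \emph{belongs} to the component of $\calF$ that contains $K$.

\begin{lemma}\label{lem:forest}
The graph $\calF$ is a forest.
\end{lemma}
\begin{proof}
Suppose that $A_0K_1A_1\dots K_\ell A_\ell$ is a cycle of $\calF$, where $A_\ell=A_0$ is a cell. Choose $x_i\in A_i$ with $x_\ell=x_0$. Each $x_{i-1}x_i$ is a thin edge, so $K_i$ is its only maximal clique. For $0<i<\ell$, it follows that $x_{i+1}\notin K_i$, so $x_{i+1}$ is apart from $x_{i-1}$ by Observation~\ref{obs:thin}. By Corollary~\ref{cor:local}\ref{local:path}, the closed walk $x_0\dots x_\ell$ is a path, a contradiction.
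\end{proof}

\subsection{A certifying algorithm}\label{sub:algorithm}
Together with Proposition~\ref{prop:necessity}, the next statement gives Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:algorithm}
Every graph $G$ has an induced subgraph in $\obs$ or a partition tree of each component, and one of the two can be computed in polynomial time.
\end{proposition}

For a chordal graph $G$, we distinguish three cases.
\begin{itemize}
\item (Lemma~\ref{lem:cell}) Some cell is not a clique.
\item (Lemma~\ref{lem:barbell}) Two defects belong to the same component of $\calF$.
\item (Lemma~\ref{lem:root}) Neither of these holds.
\end{itemize}
We first derive the proposition from the three lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
For every induced path $abc$, search for a shortest path from $a$ to $c$ that avoids $N[b]\setminus\{a,c\}$. This finds a hole if there is one, so assume that $G$ is chordal. Inspecting all sets of four vertices yields the thick edges with their tips, and hence the cells. By Observation~\ref{obs:thin}, each wide clique equals $N[x]\cap N[y]$ for some thin edge $xy$. So we can list the wide cliques, build $\calF$, and list the defects in polynomial time. In the first two cases the lemmas give an obstruction. In the third we get an admissible partition, and Proposition~\ref{prop:admissible} turns it into partition trees.
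\end{proof}

\begin{lemma}\label{lem:cell}
If some cell of a chordal graph $G$ is not a clique, then $G$ contains a small obstruction as an induced subgraph, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
The cell contains a bad path. Take a bad path $v_0\dots v_k$ with an inclusion-minimal vertex set, for instance a shortest one. By minimality, $v_0$ and $v_k$ are the only two of its vertices that are apart. If $k\ge3$, then $v_1v_{k-1}$ is thick with tips $v_0$ and $v_k$, so $v_0v_1v_{k-1}v_k$ is bad. Hence $k\in\{2,3\}$.

Suppose that $k=3$. By minimality, $v_0v_2$ is thin. So the clique $N[v_0]\cap N[v_2]$ misses a tip $p$ of $v_0v_1$, and $p$ is apart from $v_2$. Symmetrically, some tip $p'$ of $v_2v_3$ is apart from $v_1$. By Corollary~\ref{cor:local}\ref{local:O1}, the sequence $p,v_0,v_1,v_2,v_3,p'$ induces $O_1$.

Now let $k=2$, and write the path as $uvw$. Let $p,q$ be tips of $uv$, and let $p',q'$ be tips of $vw$. Then $puq$ and $p'wq'$ are induced paths in $N(v)$. We may assume that their vertices contain no induced path on five vertices, as it would form $O_2$ with $v$. Below, all induced paths are recognized by Corollary~\ref{cor:local}\ref{local:path}.

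Suppose first that none of the four tips is adjacent to both $u$ and $w$. Then the two paths are disjoint, and any edge between them joins two tips. Such an edge, say $qq'$, would give the induced path $puqq'w$. So there is none, and the two paths together with $v$ induce $W_{1,0}$.

By symmetry, we may now assume that $q$ is adjacent to $w$. As neither $puqwp'$ nor $puqwq'$ is an induced path, both $p'$ and $q'$ lie in $N[q]$. Being apart, they both lie in $N(q)$. If $u$ is adjacent to neither of them, then $puqz$ is an induced path for each $z\in\{p',w,q'\}$, and the two paths together with $v$ induce $O_3$. Otherwise, say $u$ is adjacent to $q'$. As $puq'wp'$ is not an induced path, $p\in N[q']$. Also $p\neq q'$, since $q$ is adjacent to $q'$ but not to $p$. By Corollary~\ref{cor:local}\ref{local:O1}, the sequence $p,u,q',q,w,p'$ induces $O_1$.

A shortest bad path can be found by breadth-first search along thick edges from each vertex. The rest of the argument inspects a constant number of vertices.
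\end{proof}

\begin{lemma}\label{lem:barbell}
If $G$ is chordal and two distinct defects belong to the same component of $\calF$, then $G$ contains a barbell as an induced subgraph, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $K_1A_1K_2\dots A_{\ell-1}K_\ell$ be the path of $\calF$ between the cliques of the two defects, where possibly $\ell=1$. Write the defects as $(K_1,A_0)$ and $(K_\ell,A_\ell)$. We have $A_{i-1}\ne A_i$ for all $i\in[\ell]$. For $\ell=1$, this holds because the defects are distinct. For $\ell\ge2$, the cells on the path are distinct, and $K_1$ contains $A_1$ but not $A_0$, while $K_\ell$ contains $A_{\ell-1}$ but not $A_\ell$. We choose vertices as follows, which clearly takes polynomial time.
\begin{itemize}
\item For $0<i<\ell$, choose $x_i\in A_i$. For $i\in[\ell]$, choose $y_i\in K_i\setminus(A_{i-1}\cup A_i)$, using that $K_i$ is wide.
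\item As $A_0$ is connected by thick edges, it contains a thick edge $x_0y_0$ with $x_0\in K_1$ and $y_0\notin K_1$. Take tips $p,q$ of this edge. They are apart, so we may assume that $q\notin K_1$. If $p\in K_1$, then $x_0$ and $p$ have the common neighbor $y_0$ outside $K_1$, so $x_0p$ is thick and $p\in A_0$.
\item In the same way, choose a thick edge $x_\ell y_{\ell+1}$ in $A_\ell$ with tips $p',q'$ such that $x_\ell\in K_\ell$ and $y_{\ell+1},q'\notin K_\ell$. If $p'\in K_\ell$, then $p'\in A_\ell$.
\end{itemize}
Let $H$ be the barbell of length $\ell$ in which $p$ is added to $Q_1$ exactly when $p\in K_1$, and $p'$ is added to $Q_\ell$ exactly when $p'\in K_\ell$. Map each vertex of $H$ to the vertex of $G$ with the same name. Since $Q_i$ is mapped injectively into $K_i$, edges are mapped to edges.

By Lemma~\ref{lem:local}, it remains to check that vertices $z,z'$ at distance two in $H$ are apart in $G$. Every closed neighborhood in $H$ is contained in that of some $x_i$, so $z$ and $z'$ have a common neighbor $x_i$ in $H$.

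If $0<i<\ell$, then we may assume that $z\in Q_i$ and $z'\in Q_{i+1}$. In $G$, neither lies in $A_i$, so $x_iz$ and $x_iz'$ are thin edges with maximal cliques $K_i\ne K_{i+1}$. Hence $z'\notin K_i$, and $z$ and $z'$ are apart by Observation~\ref{obs:thin}.

If $i=0$, then either $z$ and $z'$ are the tips $p$ and $q$, which are apart, or we may assume that $z\in Q_1\setminus\{x_0,p\}$ and $z'\in\{y_0,p,q\}\setminus Q_1$. In $G$, we then have $z\in K_1\setminus A_0$ and $z'\notin K_1$, so Observation~\ref{obs:thin} applies to the thin edge $x_0z$. The case $i=\ell$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:root}
If $G$ is chordal, every cell is a clique, and at most one defect belongs to each component of $\calF$, then $G$ has an admissible partition, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:forest}, the components of $\calF$ are trees. Root each tree that contains a wide clique at a wide clique, taking the clique of its defect if it has one. For every wide clique $K$, merge the cells that are children of $K$ into one part. This part is a subset of $K$, and hence a clique. Every remaining cell forms a part by itself. As a cell has at most one parent, we obtain a partition of $V(G)$ into cliques. No cell is divided, so \ref{adm:thick} holds.

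Among the cells meeting a wide clique $K$, at most one is not a child of $K$. Indeed, if $K$ is not a root, the only such cell is its parent, and if $K$ is a root, it can only be the cell of the defect. So $K$ meets at most two parts. Every other maximal clique meets at most two cells. As each triangle lies in a maximal clique, \ref{adm:triangle} holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Algorithmic application: recognition in linear time}\label{sec:linear}
In this section, which is not needed for Theorem~\ref{thm:main}, we speed up the algorithm. Let $G$ have $n$ vertices and $m$ edges. A \emph{clique tree} of $G$ is a tree on the maximal cliques of $G$ in which the cliques containing any given vertex form a subtree. We use two standard results.

\begin{theorem}[Tarjan and Yannakakis~\cite{TY84,TY85}]\label{thm:hole}
In time $\calO(n+m)$, one can find a hole in $G$ or conclude that $G$ is chordal.
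\end{theorem}

\begin{theorem}[see Blair and Peyton~\cite{BP93}]\label{thm:cliquetree}
The maximal cliques of a connected chordal graph have total size $\calO(n+m)$. They can be listed, together with a clique tree, in time $\calO(n+m)$.
\end{theorem}

\begin{theorem}\label{thm:linear}
In time $\calO(n+m)$, one can find either an induced copy of a member of $\obs$ in $G$, or a partition tree of every component of $G$.
\end{theorem}
\begin{proof}
We treat the components separately. By Theorems~\ref{thm:hole} and~\ref{thm:cliquetree}, we may assume that $G$ is connected and chordal, and that we have a rooted clique tree. Call $L\cap L'$ the \emph{label} of its edge $LL'$. We compute all labels in linear time by marking each clique and scanning its children.

An edge of $G$ is thick exactly when it lies in two maximal cliques, that is, in some label $L\cap L'$. In that case, any vertex of $L\setminus L'$ and any vertex of $L'\setminus L$ are tips, since their subtrees lie on different sides of $LL'$. So we can test one given edge for thickness, and find tips, in linear time. Form a spanning subgraph $S$ of $G$ by joining one vertex of each label to the other vertices of that label. The edges of $S$ are thick, and its components are the cells. By counting the neighbors of each vertex in its own cell, we test whether all cells are cliques.

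If some cell is not, a search in $S$ gives a bad path $v_0\dots v_k$. Scanning adjacency lists, find the least $j$ such that $v_j$ is apart from an earlier vertex, and the last such earlier vertex $v_i$. Then $v_i,v_j$ is the only pair that is apart on $v_i\dots v_j$. As in Lemma~\ref{lem:cell}, the vertices $v_i,v_{i+1},v_{j-1},v_j$ form a bad path, where possibly $v_{i+1}=v_{j-1}$. A constant number of thickness and adjacency tests now yields a minimal bad path, and then the obstruction of Lemma~\ref{lem:cell}.

Otherwise, scan each maximal clique $K$, and compare $|K\cap A|$ with $|A|$ for the cells $A$ that it meets. This gives the wide cliques, $\calF$, and the defects in linear time. The construction of Lemma~\ref{lem:barbell} needs one search in $\calF$, a scan of $K_1,\dots,K_\ell$, and two edges of $S$ with their tips. The construction of Lemma~\ref{lem:root} needs one traversal of $\calF$. From the resulting partition $\calP$, we obtain $G/\calP$ by a pass over the edges of $G$, removing duplicates by bucket sort.
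\end{proof}

\section{Conclusions}
We derived the obstruction theorem of Ahn et al.\ from two local conditions on a partition into cliques. The proof also gives a structural description of the class: a chordal graph is well-partitioned if and only if its cells are cliques and at most one defect belongs to each tree of $\calF$. The set $\obs$ reflects this description. The small obstructions witness the failure of the first condition, while $O_4$ and the three infinite families arise from a path between two defects. Besides linear-time recognition, Ahn et al.\ asked for a concise characterization of the class by vertex orderings, a question that we have not addressed.

\end{document}
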